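\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\numberwithin{equation}{section}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{rmk}[thm]{Remark}}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\OO}{{\bf O}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\av}[1]{\langle #1\rangle}
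\renewcommand{\Re}{\operatorname{Re}}

\title{Quasicrystals in the Swift-Hohenberg equation: higher dimensions, all parameter values and optimal amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melbourne, Rademacher, Rink and Zelik constructed global time-dependent quasicrystals for the Swift-Hohenberg equation in dimensions $d\le9$. We extend their theorem to $d\le35$ and strengthen each of its conclusions. The solutions stay away from the constants for every $\lambda>0$, their spectrum is dense in the frequency module at every time, and their $\ell^2$ norm is at least $\sqrt{\theta\lambda}$ for any prescribed $\theta<\frac23$. The constant $\frac23$ is optimal. The same conclusions hold in every dimension for weak solutions with square summable amplitudes.

The main analytic ingredient is a Liouville theorem for $u_t+\Delta^2u+u^3=0$, which gives global existence in $L^\infty(\R^d)$ for $d\le35$. We also show that bounded solutions never lose absolute summability, and that the global attractor contains quasicrystals with no vanishing amplitude.
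\end{abstract}

\tableofcontents

\section{Introduction}

Ordered patterns with a symmetry that no lattice can have were discovered in metallic alloys~\cite{SBGC} and were later produced in fluids~\cite{EF}. The usual test case for their mathematical study is the Swift-Hohenberg equation~\cite{SH}
\begin{equation}\label{eq:SH}
\partial_tu=-(\Delta+1)^2u+\lambda u-u^3,\qquad x\in\R^d .
\end{equation}
The search for steady quasipatterns leads to small divisors. Approximate solutions were found in~\cite{IR}, and exact planar solutions near onset were obtained in~\cite{BIS} by a Nash-Moser scheme. Melbourne, Rademacher, Rink and Zelik~\cite{I,II} observed that the small divisors disappear if the pattern is allowed to evolve.

Let $H\subset\OO(d)$ be a finite group containing $-I$, let $k_0$ be a unit vector, and let $\cL^*_H$ be the group generated by the orbit $Hk_0$. For a function $u\sim\sum_{k\in\cL^*_H}a_ke^{ik\cdot x}$, put $\Lambda_{u,\eps}=\{k:|a_k|>\eps\}$. In~\cite{I,II}, quasicrystals are described by three conditions:
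\begin{itemize}
\item[(i)] the amplitudes $a_k$ are absolutely summable;
\item[(ii)] for some $\eps>0$, the set $\Lambda_{u,\eps}$ generates a group that is not uniformly discrete;
\item[(iii)] given $M,r>0$, the set $\Lambda_{u,\eps}$ is $r$-dense in $\cL^*_H\cap B(0,M)$ once $\eps$ is small enough.
\end{itemize}
There it is also assumed that $\cL_H^*$ spans $\R^d$ and that $H$ is its full holohedry. Our proofs use neither assumption.

The main theorem of~\cite{II}, Theorem~4.10, is as follows. For $d\le9$ and $\lambda>0$ there is an $H$-invariant solution $u_\lambda(t)$, $t\ge0$, which satisfies~(i) and
$C_H\sqrt\lambda\le\|u_\lambda(t)\|_{\ell^2}\le\sqrt\lambda$ for some $C_H>0$. It satisfies~(iii) outside a countable set of times. If $\lambda\le1$, it stays away from the constant functions. The restriction $d\le9$ comes from global existence in $L^\infty(\R^d)$, which is left open in~\cite{II} for $d\ge10$. Equation~\eqref{eq:SH} is energy-critical at $d=8$, and the theory available for general supercritical problems concerns solutions in $L^2$, see~\cite{CR}.

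Suppose that $\cL^*_H$ is not uniformly discrete, as~(ii) requires. Our main result, Theorem~\ref{thm:main}, improves the theorem above in four ways.
\begin{itemize}
\item The range $d\le9$ becomes $d\le35$.
\item Separation from the constants holds for all $\lambda>0$.
\item Condition~(iii) holds for all $t\ge0$.
\item The constant $C_H$ can be any number below $\sqrt{2/3}$, whatever $H$ and $d$ are. By Proposition~\ref{prop:opt}, it cannot be any number above $\sqrt{2/3}$.
\end{itemize}
Theorem~\ref{thm:alld} gives the same conclusions for every $d\ge1$, but for weak solutions and without condition~(i). We have not been able to obtain~(i) for $d\ge36$, and we make no claim about steady states.

Two further questions from~\cite{II} are answered along the way. Solutions with absolutely summable amplitudes keep this property as long as they are bounded (Proposition~\ref{prop:l1}). Also, the global attractor contains solutions that emanate from zero and satisfy~(iii) (Theorem~\ref{thm:attr}).

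Section~\ref{sec:qp} fixes the function spaces and the two notions of solution. Section~\ref{sec:global} deals with global existence and with the vanishing of amplitudes. The quasicrystals are constructed in Section~\ref{sec:qc} for $d\le35$, and in Section~\ref{sec:alld} for arbitrary $d$. The Liouville theorem behind global existence is proved in Appendix~\ref{app}.

\section{Quasiperiodic functions and quasicrystals}\label{sec:qp}

Subsection~\ref{sec:hull} sets up notation for quasiperiodic functions, following~\cite{II}. Subsection~\ref{sec:sol} collects standard facts about solutions that are valid in all dimensions.

\subsection{Hull functions and amplitudes}\label{sec:hull}

Write $\cL^*=\cL^*_H$ and $e_k(x)=e^{ik\cdot x}$. A $\Z$-basis $k_1,\dots,k_p$ of $\cL^*$ defines a map $x\mapsto(k_1\cdot x,\dots,k_p\cdot x)$ from $\R^d$ to $\T^p$ with dense image. The functions $e_k$, $k\in\cL^*$, extend to the characters of $\T^p$. We identify $u\sim\sum a_ke_k$ with its \emph{hull function} on $\T^p$. The space $AP(\cL^*)$ of uniform limits of trigonometric polynomials then becomes $C(\T^p)$.

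We write $\av f$ for the integral of $f$ against normalised Haar measure, and $\|f\|_q$ for the norm in $L^q(\T^p)$. Thus $\|u\|_2^2=\sum|a_k|^2$. The operators $\nabla$ and $\Delta$ are the multipliers $ik$ and $-|k|^2$. They obey the product rule and integration by parts on $\T^p$. Note that
\begin{equation}\label{eq:amp}
|\av{fe_{-k}}|\le\|\nabla f\|_\infty/|k|\qquad\text{for }k\ne0 .
\end{equation}

Let $\ell^1(\cL^*)$ be the Banach algebra with norm $\|u\|_{\ell^1}=\sum|a_k|$. We denote by $\ell^1_H$ and $\ell^2_H$ the spaces of functions with absolutely summable, respectively square summable, real amplitudes such that $a_{\gamma k}=a_k$ for all $\gamma\in H$. Since $-I\in H$, these are just the real-valued $H$-invariant functions.

\begin{prop}\label{prop:dense}
Suppose that $\cL^*$ is not uniformly discrete and that $F_u=\{k:a_k\ne0\}$ is dense in $\cL^*$. Then $u$ satisfies (ii) and (iii). This applies in particular if only finitely many amplitudes vanish.
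\end{prop}

\begin{proof}
Every finite subset of $F_u$ lies in some $\Lambda_{u,\eps}$. Condition~(iii) follows because $\cL^*\cap B(0,M)$ is totally bounded. The group generated by $F_u$ is not uniformly discrete. As a subgroup of $\cL^*$ it is finitely generated, so it is generated by a finite subset of $F_u$. This gives~(ii). The last statement holds because $\cL^*$ has no isolated points.
\end{proof}

\subsection{Bounded solutions and energy solutions}\label{sec:sol}

Let $L=\lambda-(\Delta+1)^2$, with symbol $\sigma(k)=\lambda-(1-|k|^2)^2$. The operator $e^{tL}$ has norm at most $e^{\lambda t}$ on $\ell^1(\cL^*)$. It is given by convolution with a kernel whose $L^1(\R^d)$ norm is bounded on bounded time intervals. By Duhamel's formula, \eqref{eq:SH} is locally well-posed in each of the algebras $L^\infty(\R^d)$, $AP(\cL^*)$ and $\ell^1(\cL^*)$. In each case the solution $u(t)=S(t)u_0$ is smooth for $t>0$ and continues as long as its norm stays bounded. The map $S(t)$ is odd and preserves $H$-invariance.

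For $\lambda>0$ we also use the Banach space and the functional
\[
\cE=\{u\in\ell^2_H:\|\Delta u\|_2+\|u\|_4<\infty\},\qquad
P_\lambda(u)=\tfrac12\|(\Delta+1)u\|_2^2-\tfrac12\lambda\|u\|_2^2+\tfrac14\av{u^4}.
\]
Extended by $+\infty$, the functional $P_\lambda+\frac12\lambda\|\cdot\|_2^2$ is convex and lower semicontinuous on $\ell^2_H$. The theory of gradient flows~\cite[Chapter~III]{Brezis} therefore gives the following. For each $u_0\in\cE$ there is a unique $u\in W^{1,2}_{loc}([0,\infty);\ell^2_H)\cap L^\infty([0,\infty);\cE)$ such that $u(0)=u_0$ and, for almost all $t$,
\begin{equation}\label{eq:weak}
\av{u_t\psi}+\av{(\Delta+1)u\,(\Delta+1)\psi}+\av{(u^3-\lambda u)\psi}=0\qquad\text{for all }\psi\in\cE .
\end{equation}
We call $u$ the \emph{energy solution}. The function $P_\lambda(u(t))$ is nonincreasing, so $\|u(t)\|_\cE$ is bounded in terms of $\lambda$ and $\|u_0\|_\cE$. Two energy solutions satisfy
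\begin{equation}\label{eq:lip}
\|u(t)-v(t)\|_2\le e^{\lambda t}\|u_0-v_0\|_2 .
\end{equation}

Finally, let $X$ be the Banach space of those $u\in\ell^1_H$ with $\Delta u\in\ell^1_H$. It embeds continuously in $\cE$. If $u_0\in X$, then the solution in $\ell^1_H$ has $u^3$ continuous in time with values in $\ell^2_H$. By maximal regularity for the self-adjoint operator $L$, it coincides with the energy solution for as long as it exists.

\section{The Swift-Hohenberg equation; global existence}\label{sec:global}

We prove global existence for $d\le35$, first in $L^\infty(\R^d)$ (Subsection~\ref{sec:Linf}) and then in $\ell^1(\cL^*)$ (Subsection~\ref{sec:l1}). In Subsection~\ref{sec:gen} we show that a typical solution has at most finitely many vanishing amplitudes at each time.

\subsection{Global existence in $L^\infty(\R^d)$}\label{sec:Linf}

\begin{thm}\label{thm:global}
Let $1\le d\le35$. There is a constant $C$ such that, for all $\lambda\in\R$ and $u_0\in L^\infty(\R^d)$, the solution of~\eqref{eq:SH} exists for all $t\ge0$ and satisfies
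\[
\|u(t)\|_\infty^2\le C\,(t^{-1}+1+|\lambda|).
\]
\end{thm}

We deduce this from Theorem~\ref{thm:liou} by the usual rescaling argument, compare~\cite{PQS}.

\begin{proof}
By time translation and continuation, it suffices to bound $t\|u(t)\|_\infty^2$ by a universal constant for those $t\le(1+|\lambda|)^{-1}$ that lie in the interval of existence. Suppose this is impossible. Then there are solutions $u_j$ with parameters $\lambda_j$, each bounded on an interval $[0,T_j]$ with $T_j\le(1+|\lambda_j|)^{-1}$, such that
\[
K_j=\sup_{0<t\le T_j}t\|u_j(t)\|_\infty^2\to\infty .
\]
Choose $(t_j,x_j)$ so that $m_j=|u_j(t_j,x_j)|$ satisfies $t_jm_j^2\ge K_j/2$. Then $|u_j|\le2m_j$ for $t\in[t_j/2,t_j]$, and $m_j^2\ge\frac12K_j(1+|\lambda_j|)$. The functions
\[
w_j(t,x)=m_j^{-1}u_j(t_j+m_j^{-2}t,\;x_j+m_j^{-1/2}x)
\]
are bounded by $2$ on $[-K_j/4,0]\times\R^d$ and solve
\[
\partial_tw_j+\Delta^2w_j+w_j^3=-2m_j^{-1}\Delta w_j+m_j^{-2}(\lambda_j-1)w_j .
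\]
The coefficients on the right tend to zero. Interior parabolic estimates bound each derivative of $w_j$ on $[1-K_j/4,0]\times\R^d$, uniformly in $j$. A subsequence therefore converges to a smooth solution of $w_t+\Delta^2w+w^3=0$ on $(-\infty,0]\times\R^d$ with $|w(0,0)|=1$. This contradicts Theorem~\ref{thm:liou}.
\end{proof}

In particular, the semigroup is dissipative. The construction of the locally compact global attractor $\cA_\lambda$ in~\cite[Section~3.1]{II} thus applies for $d\le35$. The attractor consists of the values of the solutions that are bounded on $\R\times\R^d$.

\subsection{Global existence in $\ell^1(\cL^*)$}\label{sec:l1}

In~\cite[Theorem~3.4]{II}, finiteness of the $\ell^1$ norm is proved for data with a sufficiently smooth hull function, and blow-up for other data is not excluded. No smoothness is in fact needed. We split the data into a trigonometric polynomial and a small remainder, as in Newman's proof of Wiener's lemma~\cite{Newman}.

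\begin{prop}\label{prop:l1}
Let $d\ge1$ and $u_0\in\ell^1(\cL^*)$. If the solution is bounded on $[0,T]\times\R^d$, then $u\in C([0,T];\ell^1(\cL^*))$. In particular, all solutions in $\ell^1(\cL^*)$ are global when $d\le35$.
\end{prop}

\begin{proof}
It suffices to bound $\|S(t)u_0\|_{\ell^1}$ uniformly for $t\le T$. Let $Y=C(\T^p;\C)$. Apply the implicit function theorem to Duhamel's formula in $C([0,T];Y)$; the linearisation is invertible because it is of Volterra type. We obtain $\rho,M>0$ such that each $S(t)$, $t\le T$, is holomorphic and bounded by $M$ on the ball of radius $3\rho$ about $u_0$ in $Y$.

Write $u_0=q+r$, where $q$ is a trigonometric polynomial and $\|r\|_{\ell^1}\le\rho/6$. For $\|q'-q\|_\infty<\rho$, let $S_n(q')=\frac1{n!}D^nS(t)(q')$. By Cauchy's estimate and polarisation, this $n$-linear map has norm at most $M(e/\rho)^n$. Given $l_1,\dots,l_n\in\cL^*$, put
\[
W(q')=e_{-(l_1+\dots+l_n)}\,S_n(q')[e_{l_1},\dots,e_{l_n}].
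\]
Let $\tau_y$ denote translation by $y$ on $\T^p$. Since $S(t)$ commutes with $\tau_y$, we have $\tau_yW(q)=W(\tau_yq)$ for small $y\in\R^p$. Because $q$ is a trigonometric polynomial, the right-hand side extends holomorphically to a ball in $\C^p$ that depends only on $q$ and $\rho$. It is bounded there by $M(e/\rho)^n$. Cauchy's estimate now bounds the norm of $W(q)$ in $C^p(\T^p)$, and hence in $\ell^1(\cL^*)$, by $C(e/\rho)^n$. Here $C$ is independent of $t$, $n$ and $l_1,\dots,l_n$.

Multiplication by a character preserves the $\ell^1$ norm. Expanding $r$ in characters, we obtain
\[
\|S(t)u_0\|_{\ell^1}\le\sum_{n\ge0}\|S_n(q)[r,\dots,r]\|_{\ell^1}\le C\sum_{n\ge0}(e\|r\|_{\ell^1}/\rho)^n\le2C .
\]
\end{proof}

\subsection{Vanishing amplitudes}\label{sec:gen}

Call $u_0\in X$ \emph{good} if, at each time $t\ge0$, the amplitudes of $S(t)u_0$ vanish on at most two $H$-orbits in $\cL^*$. We shall need whole paths of good data.

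\begin{prop}\label{prop:gen}
Let $d\le35$ and let $g:[0,1]\to X$ be a $C^1$ path. For a residual set of $w\in X$, all the functions $g(s)+w$, $s\in[0,1]$, are good.
\end{prop}

\begin{proof}
Fix $T>0$ and frequencies $l_1,l_2,l_3$ in distinct $H$-orbits. Let $\Phi(t,s,w)\in\R^3$ consist of the amplitudes of $u(t)=S(t)(g(s)+w)$ at these frequencies. By Duhamel's formula, $\Phi$ is $C^1$ on $[0,T]\times[0,1]\times X$. The set of $w$ for which $\Phi(\cdot,\cdot,w)$ has no zero is open. By Baire's theorem, it suffices to show that it is dense.

We claim that $D_w\Phi$ is always surjective. If not, then at some point $(t,s,w)$ there is a trigonometric polynomial $\psi_0\ne0$ in $X$ with $\av{z(t)\psi_0}=0$ for every solution of $z'=Lz-3u^2z$ with $z(0)\in X$. Solve
\[
\psi'(\tau)=L\psi-3u(t-\tau)^2\psi,\qquad\psi(0)=\psi_0,
\]
in $\ell^2_H$. Then $\av{z(t-\tau)\psi(\tau)}$ is constant, so $\psi(t)$ is orthogonal to $X$ and hence zero.

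This contradicts backward uniqueness, whose short proof~\cite{BT} we recall. We have $\psi'=L\psi+f$ with $\|f\|_2\le C\|\psi\|_2$. While $\psi\ne0$, the quotient $\mu=-\av{\psi L\psi}/\|\psi\|_2^2$ satisfies
\[
\|\psi\|_2^2\,\mu'=-2\|L\psi+\mu\psi\|_2^2-2\av{(L\psi+\mu\psi)f}\le\tfrac12C^2\|\psi\|_2^2 .
\]
So $\mu$ is bounded above. Since $(\log\|\psi\|_2)'\ge-\mu-C$, the function $\psi$ cannot reach zero. The claim follows.

Let $w_0\in X$. By compactness of $[0,T]\times[0,1]$, there is a finite-dimensional subspace $E\subset X$ such that $(t,s,w)\mapsto\Phi(t,s,w_0+w)$ is a submersion for all $(t,s)$ and all small $w\in E$. Its zeros lie in a $C^1$ manifold of dimension $2+\dim E-3<\dim E$. Their projection to $E$ has measure zero, which proves density.
\end{proof}

\section{The Swift-Hohenberg equation; quasicrystal solutions}\label{sec:qc}

From now on $\lambda>0$, and $\cL^*$ is not uniformly discrete. Thus $\cL^*$ contains arbitrarily short vectors $\kappa\ne0$. We also fix a smooth function $h:\R\to[0,1]$ with $h=0$ on $(-\infty,0]$ and $h=1$ on $[1,\infty)$.

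In Subsection~\ref{sec:grad} we find an open set of data whose solutions obey the desired $\ell^2$ bounds. The main theorem is proved in Subsection~\ref{sec:main}, and its constant is shown to be optimal in Subsection~\ref{sec:opt}. Solutions on the attractor are treated in Subsection~\ref{sec:attr}.

\subsection{Gradient structure}\label{sec:grad}

As in~\cite{I}, lower bounds come from negative energy. For $\theta\in(0,1)$, define the open set
\[
\cO_\theta=\{u\in\cE:\ \theta\lambda<\|u\|_2^2<\lambda,\ \ P_\lambda(u)<-\tfrac14\theta\lambda^2\}.
\]

\begin{prop}\label{prop:trap}
Let $d\ge1$ and $u_0\in\cO_\theta$. For all $t\ge0$, the energy solution satisfies
\[
\theta\lambda\le\|u(t)\|_2^2\le\lambda,\qquad
\inf_{c\in\R}\|u(t)-c\|_2^2\ge\frac{\theta\lambda^2-(\lambda-1)_+^2}{2\lambda}.
\]
\end{prop}

\begin{proof}
Let $N=\|u\|_2^2$ and $D=\|(\Delta+1)u\|_2^2$. Taking $\psi=u$ in~\eqref{eq:weak} gives
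\begin{equation}\label{eq:N}
\tfrac12N'=-D+\lambda N-\av{u^4}=D-\lambda N-4P_\lambda(u).
\end{equation}
The first expression is at most $N(\lambda-N)$, and the second is at least $\lambda(\theta\lambda-N)$. This proves the bounds on $N$.

The infimum over $c$ is attained at $c=\av u$. For this value, $D\ge c^2$ and $\av{u^4}\ge c^4$, so
\[
P_\lambda(u)\ge\tfrac12(1-\lambda)c^2+\tfrac14c^4-\tfrac12\lambda\|u-c\|_2^2
\ge-\tfrac14(\lambda-1)_+^2-\tfrac12\lambda\|u-c\|_2^2 .
\]
Now use $P_\lambda(u)\le-\frac14\theta\lambda^2$.
\end{proof}

The data in~\cite{I,II} are superpositions of plane waves, and their energy depends on $H$. We do better by placing the waves side by side, in large patches that are permuted by $H$.

\begin{prop}\label{prop:circle}
Let $d\ge1$ and $\theta<\frac23$. There is a continuous path $g_s$, $s\in\R$, in $X$ such that $g_s\in\cO_\theta$ and $g_{s+\pi}=-g_s$ for all $s$.
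\end{prop}

\begin{proof}
Let $\delta>0$ and $\kappa\in\cL^*\setminus\{0\}$ be small, and let $n=\lfloor1/|\kappa|\rfloor$. For $l\in H\kappa$, set
\[
\chi_l(x)=\prod_{l'\in H\kappa\setminus\{l\}}h\Big(\frac{\sin(l\cdot x)-\sin(l'\cdot x)}\delta\Big),
\qquad
g_s(x)=\sqrt{\tfrac43\lambda}\sum_{l\in H\kappa}\chi_l(x)\cos(nl\cdot x+s).
\]
The hull function of $g_s$ is smooth. Also $g_s$ is $H$-invariant, because $\chi_{\gamma l}(\gamma x)=\chi_l(x)$. Hence $g_s\in X$, and clearly $g_{s+\pi}=-g_s$.

We have $\chi_l\chi_{l'}=0$ for $l\ne l'$. Moreover, some $\chi_l$ equals $1$ wherever the numbers $\sin(l\cdot x)$ differ pairwise by at least $\delta$. Now
\[
|\sin(l\cdot x)-\sin(l'\cdot x)|=2\,|\cos\tfrac12(l+l')\cdot x|\;|\sin\tfrac12(l-l')\cdot x| ,
\]
and the phase $k\cdot x$ is uniformly distributed modulo $2\pi$ for each nonzero $k\in\cL^*$. So for $l\ne l'$, each of the two factors is below $\sqrt\delta$ only on a set of measure $O(\sqrt\delta)$. (The first factor equals $1$ if $l'=-l$.) Therefore
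\[
\sum_l\av{\chi_l^q}=1-O(\sqrt\delta)\qquad\text{for }q=2,4,\text{ uniformly in }\kappa .
\]

For fixed $\delta$, the functions $\nabla\chi_l$ and $\Delta\chi_l$ are $O(|\kappa|)$, and $|nl|=1+O(|\kappa|)$. Hence $\|(\Delta+1)g_s\|_\infty=O(|\kappa|)$. By~\eqref{eq:amp}, up to an error $O(|\kappa|)$ we may replace $\cos^2$ and $\cos^4$ by $\frac12$ and $\frac38$ when computing $\av{g_s^2}$ and $\av{g_s^4}$. Letting first $\kappa\to0$ and then $\delta\to0$, we find that
\[
\av{g_s^2}\to\tfrac23\lambda,\qquad\av{g_s^4}\to\tfrac23\lambda^2,\qquad P_\lambda(g_s)\to-\tfrac16\lambda^2,
\]
uniformly in $s$. So $g_s\in\cO_\theta$ for suitable $\delta$ and $\kappa$.
\end{proof}

\subsection{Global quasicrystals}\label{sec:main}

\begin{thm}\label{thm:main}
Let $1\le d\le35$ and $0<\theta<\frac23$, and suppose that $\cL^*_H$ is not uniformly discrete. For every $\lambda>0$, equation~\eqref{eq:SH} has a bounded solution $u_\lambda\in C([0,\infty);\ell^1_H)$ with the following properties.
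\begin{itemize}
\item[(a)] $\theta\lambda\le\|u_\lambda(t)\|_2^2\le\lambda$ for all $t\ge0$.
\item[(b)] $\inf_{t\ge0}\inf_{c\in\R}\|u_\lambda(t)-c\|_\infty>0$. If $\lambda<3+\sqrt6$, the same holds with $\|\cdot\|_2$ in place of $\|\cdot\|_\infty$.
\item[(c)] For every $t\ge0$, the amplitudes of $u_\lambda(t)$ vanish on at most two $H$-orbits. In particular, conditions (i), (ii) and (iii) hold for every $t\ge0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\cO$ be the connected component of the open subset $\cO_\theta\cap X$ of $X$ that contains the path in Proposition~\ref{prop:circle}. Then $\cO$ is open and $\cO=-\cO$. By Theorem~\ref{thm:global} and Propositions~\ref{prop:dense}, \ref{prop:l1} and~\ref{prop:trap}, every good $u_0\in\cO$ gives a bounded solution in $\ell^1_H$ satisfying (a) and~(c). Such data exist by Proposition~\ref{prop:gen}, applied to a constant path. It remains to arrange~(b).

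If $\lambda<3+\sqrt6$, then $(\lambda-1)_+^2<\frac23\lambda^2$. Increasing $\theta$ at the outset, we may assume that $(\lambda-1)_+^2<\theta\lambda^2$. Then (b) follows from Proposition~\ref{prop:trap}.

Now let $\lambda\ge3+\sqrt6$. The linearisation at the constant equilibria $\pm\sqrt{\lambda-1}$ is $-(\Delta+1)^2-(2\lambda-3)$. The $L^1(\R^d)$ norm of the kernel of $e^{-t(\Delta+1)^2}$ grows at most polynomially, as one sees by estimating a Sobolev norm of the symbol. So both equilibria are asymptotically stable in the supremum norm. Their basins $\cB_\pm$, taken among the real-valued functions in $AP(\cL^*)$, are disjoint open sets with $\cB_-=-\cB_+$.

We claim that some good element of $\cO$ lies in neither basin. Take any good $u_0\in\cO$. If it lies in one basin, then $-u_0$ lies in the other. Join $u_0$ to $-u_0$ by a $C^1$ path $g$ in $\cO$. By Proposition~\ref{prop:gen}, there is a small $w$ such that $g+w$ is a path of good data in $\cO$ whose endpoints still lie in different basins. The claim follows by connectedness.

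The corresponding solution $u_\lambda(t)$ never enters $\cB_+\cup\cB_-$. Constant solutions satisfy $c'=(\lambda-1)c-c^3$, so this open set contains the compact set of constants with $\frac12\sqrt{\theta\lambda}\le|c|\le2\sqrt\lambda$. Hence $u_\lambda(t)$ keeps a fixed distance from these constants. By~(a), its distance from any other constant is at least $\frac12\sqrt{\theta\lambda}$.
\end{proof}

\begin{rmk}
Theorem~4.10 of~\cite{II} also covers the case where $\cL^*_H$ is a lattice, so that the solutions are periodic. The dimension enters its proof only through global existence in $L^\infty(\R^d)$. By Theorem~\ref{thm:global}, that statement too holds for $d\le35$.
\end{rmk}

\subsection{Optimality of the lower bound}\label{sec:opt}

Every solution in $\ell^1_H$ lies in $X$ for $t>0$. So the next result shows that Theorem~\ref{thm:main} is false for $\theta>\frac23$.

\begin{prop}\label{prop:opt}
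Let $d\ge1$ and $\theta>\frac23$. If $\lambda>0$ is sufficiently small, then no energy solution satisfies $\|u(t)\|_2^2\ge\theta\lambda$ for all $t\ge0$.
\end{prop}

\begin{proof}
Suppose that such solutions exist along a sequence $\lambda\to0$. Since $N\ge0$, there is a time at which~\eqref{eq:N} holds and $N'\ge-2\lambda^3$. At this time, $f=u/\sqrt\lambda$ satisfies
\begin{equation}\label{eq:f}
\lambda^{-1}\|(\Delta+1)f\|_2^2+\av{f^4}\le\av{f^2}+\lambda,\qquad\av{f^2}\ge\theta .
\end{equation}
Hence $\av{f^4}=O(1)$ and $\|(\Delta+1)f\|_2=O(\lambda^{1/2})$.

We first replace $f$ by a band-limited function. Let $f_M=\max\{-M,\min\{f,M\}\}$. Then
\[
\int_1^\infty M^2\|f-f_M\|_2^2\,\frac{dM}M\le\tfrac12\av{f^4},
\]
so we can choose $M\in[1,\lambda^{-1/4}]$ with $M\|f-f_M\|_2=o(1)$. Fix $\delta>0$. Let $\Pi$ be a multiplier whose symbol is smooth, radial and real, equal to $1$ for $|k|\le1+\delta/2$ and to $0$ for $|k|\ge1+\delta$. Put $v=\Pi f_M$. Both $v-f_M$ and $(\Delta+1)v$ are $O(M)$ in $L^\infty$. In $L^2$ they are
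\[
O\big(\|f-f_M\|_2+\|(\Delta+1)f\|_2\big)=o(1/M).
\]
So both tend to zero in $L^4$. In particular, $\av{v^2}=\av{f^2}+o(1)$ and $\av{v^4}\le\av{f^4}+o(1)$.

The frequencies of $v^2$ have length at most $2(1+\delta)$. Therefore
\[
\tfrac43\av{v^4}+o(1)=-\tfrac43\av{v^3\Delta v}=\|\nabla(v^2)\|_2^2\le4(1+\delta)^2\big(\av{v^4}-\av{v^2}^2\big).
\]
With~\eqref{eq:f}, this gives $\av{f^2}^2\le\big(1-\frac13(1+\delta)^{-2}\big)\av{f^2}+o(1)$. Hence $\theta\le1-\frac13(1+\delta)^{-2}$, which is false for small $\delta$.
\end{proof}

\subsection{Quasicrystals on the attractor}\label{sec:attr}

Solutions that tend to zero as $t\to-\infty$ are constructed in~\cite[Section~4.3]{II}, where condition~(iii) for them is left open. The difficulty is that the cubic interactions might cancel. We exclude this by a sign argument.

\begin{thm}\label{thm:attr}
Let $d\le35$ and $\lambda>0$, and suppose that $\cL^*_H$ is not uniformly discrete. There is a bounded solution $u\in C(\R;\ell^1_H)$ that decays exponentially as $t\to-\infty$ and has no vanishing amplitude for all but countably many $t$. At these times, $u(t)\in\cA_\lambda$ satisfies (i), (ii) and (iii).
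\end{thm}

\begin{proof}
Choose $\kappa\in\cL^*\setminus\{0\}$ so short that, with $n=\lfloor1/|\kappa|\rfloor$, we have $\sigma>\lambda/2$ on
\[
K=Hk_0\cup H(n\kappa)\cup H((n+1)\kappa).
\]
The set $K=-K$ generates $\cL^*$. The relation $(n+1)\cdot n\kappa-n\cdot(n+1)\kappa=0$ expresses zero as a sum of $2n+1$ elements of $K$. So every $k\in\cL^*$ is a sum of an odd number of elements of $K$.

Let $Z$ be the space of continuous maps $u:(-\infty,0]\to\ell^1_H$ with finite norm $\sup_te^{-\lambda t/2}\|u(t)\|_{\ell^1}$. It contains $u^{(1)}(t)=\sum_{k\in K}e^{\sigma(k)t}e_k$. The trilinear map
\[
G(u,v,w)(t)=\int_{-\infty}^te^{(t-s)L}(uvw)(s)\,ds
\]
is bounded on $Z$, with norm at most $2/\lambda$. For small $\eps$, the equation $u=\eps u^{(1)}-G(u,u,u)$ therefore has a solution that is analytic in $\eps$. It solves~\eqref{eq:SH} and is given by
\[
u=\sum_{j\text{ odd}}(-1)^{(j-1)/2}\eps^ju^{(j)},\qquad
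u^{(j)}=\sum_{j_1+j_2+j_3=j}G(u^{(j_1)},u^{(j_2)},u^{(j_3)})\quad(j\ge3).
\]
By induction, all amplitudes of $u^{(j)}(t)$ are nonnegative, and the amplitude at $k$ is positive if $k$ is a sum of $j$ elements of $K$. Thus each amplitude of $u(0)$ is an analytic function of $\eps$ that is not identically zero. Choose $\eps$ so that none of these countably many functions vanishes.

By Theorem~\ref{thm:global} and Proposition~\ref{prop:l1}, $u$ extends to a bounded solution in $C(\R;\ell^1_H)$. It is analytic in $t$, since $-L$ is sectorial on $\ell^1_H$ and the nonlinearity is a polynomial~\cite[Section~3.4]{Henry}. So each amplitude has only countably many zeros. Now apply Proposition~\ref{prop:dense}.
\end{proof}

\section{The Swift-Hohenberg equation; arbitrary dimension}\label{sec:alld}

For $d\ge36$ we do not know that solutions stay bounded, so the argument of Subsection~\ref{sec:gen} is not available. Instead we work with energy solutions. We modify the data on rare but very large patches, inside which the solution follows a prescribed one for a long time.

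\begin{lemma}\label{lem:patch}
Let $u_0,\tilde u_0\in\cE$ and $T,\eps>0$. For all sufficiently short $\kappa\in\cL^*\setminus\{0\}$ there are $u_0^\kappa\in\cE$ and a smooth function $\chi^\kappa:\T^p\to[0,1]$ such that $\|u_0^\kappa-u_0\|_\cE<\eps$ and, as $\kappa\to0$,
\[
\liminf\av{\chi^\kappa}>0,\qquad\|\nabla\chi^\kappa\|_\infty\to0,\qquad
\sup_{0\le t\le T}\av{\chi^\kappa(u^\kappa(t)-\tilde u(t))^2}\to0 .
\]
Here $u^\kappa$ and $\tilde u$ are the energy solutions with data $u_0^\kappa$ and $\tilde u_0$.
\end{lemma}

\begin{proof}
Let $b(x)=|H|^{-1}\sum_{\gamma\in H}\cos(\gamma\kappa\cdot x)$. For $\eta>0$, define the $H$-invariant functions
\[
\chi=\chi^\kappa=h\Big(\frac{b-1+2\eta}\eta\Big),\qquad
\chi_1=h\Big(\frac{b-1+3\eta}\eta\Big),\qquad
u_0^\kappa=u_0+\chi_1(\tilde u_0-u_0).
\]
For fixed $\eta$, the gradients and Laplacians of $\chi$ and $\chi_1$ are $O(|\kappa|)$. On the support of $\chi_1$ we have $\cos(\kappa\cdot x)\ge1-3|H|\eta$, so this support has measure $O(\sqrt\eta)$, uniformly in $\kappa$. By absolute continuity of the integral, we can fix $\eta$ so that $\|u_0^\kappa-u_0\|_\cE<\eps$ for all short $\kappa$.

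Consider the homomorphism $\T^p\to\T^{|H|}$ given by the phases $\gamma\kappa\cdot x$. Partition the target into $m=m(\eta)$ cells of sufficiently small diameter. One cell has a preimage of measure at least $1/m$. Translating this preimage so that it contains the origin, we obtain a set on which $b\ge1-\eta$. Hence $\av\chi\ge1/m$.

The difference $w=u^\kappa-\tilde u$ is bounded in $\cE$, uniformly in $t$ and $\kappa$, and $\chi w(0)=0$. Take $\psi=\chi w$ in~\eqref{eq:weak} for both solutions and subtract. The cubic term and $\av{\chi((\Delta+1)w)^2}$ are nonnegative, so
\[
\tfrac12\tfrac d{dt}\av{\chi w^2}\le\lambda\av{\chi w^2}-\av{(\Delta+1)w\,(2\nabla\chi\cdot\nabla w+w\Delta\chi)}\le\lambda\av{\chi w^2}+C|\kappa| .
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{thm}\label{thm:alld}
Let $d\ge1$ and $0<\theta<\frac23$, and suppose that $\cL^*_H$ is not uniformly discrete. For every $\lambda>0$ there is an energy solution that satisfies statements (a) and (b) of Theorem~\ref{thm:main}, and conditions (ii) and (iii) for every $t\ge0$.
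\end{thm}

\begin{proof}
Let $k\in\cL^*$ and $r,T>0$. Consider the set of $u_0\in\cE$ whose energy solution has both of the following properties for all $t\in[0,T]$:
\begin{itemize}
\item[(1)] $a_l(t)\ne0$ for some $l\in\cL^*$ with $|l-k|<r$;
\item[(2)] $|u(t)|<r$ on a subset of $\T^p$ of positive measure.
\end{itemize}
Each property defines an open subset of $\ell^2_H$. By~\eqref{eq:lip} and compactness of $[0,T]$, each therefore defines an open set of data in $\cE$. We show that both sets of data are dense.

For~(2), apply Lemma~\ref{lem:patch} with $\tilde u=0$. For short $\kappa$ it gives $\av{\chi^\kappa u^\kappa(t)^2}<r^2\av{\chi^\kappa}$ on $[0,T]$, as required.

For~(1), take $\tilde u_0=\delta\sum_{l\in Hk}e_l$ with $\delta>0$ small. Then $\tilde u\in C([0,T];\ell^1_H)$, and $\tilde a_k(t)=\delta e^{\sigma(k)t}+O(\delta^3)$ is bounded away from zero on $[0,T]$. By~\eqref{eq:amp}, each amplitude of $\chi^\kappa$ at a fixed nonzero frequency tends to zero. Since the trajectory of $\tilde u$ is compact in $\ell^1_H$, Lemma~\ref{lem:patch} yields
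\[
\av{u^\kappa(t)\chi^\kappa e_{-k}}=\av{\tilde u(t)\chi^\kappa e_{-k}}+o(1)=\tilde a_k(t)\av{\chi^\kappa}+o(1),
\]
uniformly on $[0,T]$. The right-hand side is bounded away from zero. If (1) failed for $u^\kappa$ at time $t$, then by Parseval's identity the left-hand side would have modulus at most $\|u^\kappa(t)\|_2\|\nabla\chi^\kappa\|_2/r=o(1)$. So (1) holds for short $\kappa$.

By Baire's theorem and Proposition~\ref{prop:circle}, some $u_0\in\cO_\theta$ satisfies (1) and (2) for all $k$, $r$ and $T$. Conditions (ii) and (iii) follow from~(1) and Proposition~\ref{prop:dense}. Statement~(a) follows from Proposition~\ref{prop:trap}, and so does the $\ell^2$ statement in~(b) if $\theta$ is first increased as in the proof of Theorem~\ref{thm:main}. Finally, (2) gives $\|u(t)-c\|_\infty\ge|c|$, while (a) gives $\|u(t)-c\|_\infty\ge\sqrt{\theta\lambda}-|c|$. Hence $\|u(t)-c\|_\infty\ge\frac12\sqrt{\theta\lambda}$ for all $c$ and $t$.
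\end{proof}

\begin{rmk}
These solutions are quasiperiodic in the sense of Besicovitch, and $\|\cdot\|_\infty$ here is the essential supremum on $\T^p$. We do not claim that they are continuous or bounded.
\end{rmk}

\appendix

\section{A Liouville theorem}\label{app}

\begin{thm}\label{thm:liou}
Let $1\le d\le35$. The only smooth real-valued solution of
\begin{equation}\label{eq:anc}
u_t+\Delta^2u+u^3=0\qquad\text{on }(-\infty,0]\times\R^d
\end{equation}
is $u\equiv0$.
\end{thm}

We first obtain local bounds that do not depend on the solution, in the spirit of Bernis~\cite{Bernis}. We then estimate $u_t$ with a singular weight. Positivity of $\Delta^2$ with power weights goes back to Maz'ya~\cite{Mazya}, see also Eilertsen~\cite{Eil}. The equation for $u_t$ is also used in~\cite[Appendix~A]{II}, with smooth weights; it is the singular weight that allows us to reach $d=35$. Liouville theorems for the steady equation are due to D'Ambrosio and Mitidieri~\cite{DM}. We give a direct proof of the steady case, with a multiplier related to the monotonicity formula of~\cite{DDWW}.

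Adding dummy variables, we may assume that $d=35$. Write $Q_R=(-R^4,0]\times B_R$. If $u$ solves~\eqref{eq:anc}, then so does
\[
u_R(t,x)=R^2u(R^4t,Rx).
\]
Below, the constants $C$ never depend on the solution.

\subsection{Local estimates}

\begin{lemma}\label{lem:loc}
For each $R>0$ there is a constant $C_R$ such that every smooth solution of~\eqref{eq:anc} satisfies
\[
\int_{-R^4}^0\Big(\|u\|_{L^4(B_R)}^4+\|u\|_{W^{2,2}(B_R)}^2+\|u_t\|_{W^{2,2}(B_R)}^2\Big)\,dt\le C_R .
\]
\end{lemma}

\begin{proof}
Let $\eta:(-\infty,0]\times\R^d\to[0,1]$ be smooth with compact support; it need not vanish at $t=0$. Constants in this proof may depend on $\eta$. Let $v$ be a smooth solution of $v_t+\Delta^2v+Vv=0$, where $V\ge0$. For any $\eps>0$,
\[
\int\eta^6|\nabla v|^2=-\int\eta^6v\Delta v+\tfrac12\int v^2\Delta(\eta^6)\le\eps\int\eta^8|\Delta v|^2+C_\eps\int\eta^4v^2 .
\]
Also $|\Delta(\eta^8v)-\eta^8\Delta v|\le C\eta^4(\eta^3|\nabla v|+\eta^2|v|)$. Multiply the equation by $\eta^8v$, integrate, and drop the nonnegative term at $t=0$. These two estimates and Young's inequality give
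\begin{equation}\label{eq:cacc}
\iint\big(\eta^8|\Delta v|^2+\eta^6|\nabla v|^2+\eta^8Vv^2\big)\le C\iint\eta^4v^2 .
\end{equation}

First take $v=u$ and $V=u^2$. Since $C\eta^4u^2\le\frac12\eta^8u^4+C'$ on the support of $\eta$, we obtain $\iint\eta^8(|\Delta u|^2+u^4)\le C$. As $\eta$ is arbitrary, this bounds $\Delta u$ in $L^2$ and $u$ in $L^4$ on every cylinder.

Next take $v=u_t$ and $V=3u^2$, and let $I=\iint\eta^4v^2$. By~\eqref{eq:cacc}, $\iint|\Delta(\eta^4v)|^2\le CI$. Multiplying~\eqref{eq:anc} by $\eta^4v$, we find that
\[
I\le-\iint\Delta u\,\Delta(\eta^4v)+\tfrac14\iint u^4\,\partial_t(\eta^4)\le C\sqrt I+C .
\]
So $I\le C$. By~\eqref{eq:cacc}, both $u_t$ and $\Delta u_t$ are then bounded in $L^2$ on every cylinder. Interior estimates for the Laplacian give the stated bounds.
\end{proof}

\subsection{Estimates with singular weights}

\begin{lemma}\label{lem:weight}
Let $a=23.2$. Every real-valued $f\in C_c^\infty(\R^{35})$ satisfies
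\[
\text{\rm(a)}\ \ \int|x|^{-a}f\,\Delta^2f\ge\int|x|^{-a-4}f^2,\qquad
\text{\rm(b)}\ \ -\int|x|^{-29}(x\cdot\nabla f)\,\Delta^2f\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\nu>0$ and write $f=r^{-\nu}g(y,\omega)$, where $r=|x|=e^y$ and $\omega\in S^{34}$. The function $g$ vanishes for large $y$, and it decays exponentially with all its derivatives as $y\to-\infty$. Expand $g$ in spherical harmonics, with eigenvalues $\mu\ge0$ of $-\Delta_{S^{34}}$, and take the Fourier transform in $y$, with dual variable $\tau$.

For such a harmonic $Y$ we have $\Delta(r^zY)=(z(z+33)-\mu)r^{z-2}Y$. Taking $z=-\nu+i\tau$ and then $z=-\nu-2+i\tau$, we see that $\Delta^2f=r^{-\nu-4}\Gamma g$, where $\Gamma$ has symbol
\[
\Gamma(\tau,\mu)=(A_1+\tau^2-ib_1\tau)(A_2+\tau^2-ib_2\tau)
\]
and
\[
A_1=\nu(33-\nu)+\mu,\quad A_2=(\nu+2)(31-\nu)+\mu,\quad b_1=33-2\nu,\quad b_2=29-2\nu .
\]
Moreover, $|x|^{2\nu-31}\,r^{-2\nu-4}\,dx=dy\,d\omega$.

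(a) Take $\nu=3.9$, so that $31-2\nu=a$. The two sides of the inequality become $\iint g\,\Gamma g$ and $\iint g^2$. We have $A_1\ge113$, $A_2\ge159$ and $b_1b_2=534.24<535$. Hence
\[
\Re\Gamma=(A_1+\tau^2)(A_2+\tau^2)-b_1b_2\tau^2\ge\tau^4-263\tau^2+17967\ge17967-(131.5)^2>1 .
\]
The inequality follows from Plancherel's theorem.

(b) Take $\nu=1$. Then $-x\cdot\nabla f=r^{-1}(g-g_y)$, and the left-hand side becomes $\iint(g-g_y)\,\Gamma g$. The symbol of this quadratic form is
\[
\Re\big((1+i\tau)\Gamma\big)=(A_1+\tau^2)(A_2+\tau^2)+\tau^2\big\{b_1(A_2-b_2+\tau^2)+b_2(A_1+\tau^2)\big\}.
\]
This is positive, since $A_1\ge32$, $A_2\ge90$, $b_1=31$ and $b_2=27$.
\end{proof}

\begin{pfof}{Theorem~\ref{thm:liou}.}
Fix a smooth function $\zeta:\R^{35}\to[0,1]$ that equals $1$ on $B_1$ and is supported in $B_2$. The commutator $[\Delta^2,\zeta]$ has order three. Its coefficients are supported in $\{1\le|x|\le2\}$, where our weights are smooth.

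\emph{Step 1. The solution is steady.}
Let $\chi:(-\infty,0]\to[0,1]$ be smooth, with $\chi=1$ on $[-1,0]$ and $\chi=0$ on $(-\infty,-2]$. Put $v=u_t$ and $f=\chi^4\zeta v$. Then
\[
f_t+\Delta^2f+3u^2f=4\chi^3\chi'\zeta v+\chi^4[\Delta^2,\zeta]v .
\]
Multiply by $|x|^{-a}f$ and integrate. The first and third terms on the left contribute nonnegative amounts. We estimate the second by Lemma~\ref{lem:weight}(a), and integrate by parts once in the commutator term. This gives
\[
\iint|x|^{-a-4}f^2\le C_1\iint|x|^{-a}\chi^7\zeta^2v^2+C\int_{-2}^0\|v\|_{W^{2,2}(B_2)}^2\,dt .
\]
All these integrals are finite because $a+4<35$. We have
\[
C_1|x|^{-a}\chi^7\le\tfrac12|x|^{-a-4}\chi^8+C .
\]
Indeed, the first term on the right suffices when $2C_1|x|^4\le\chi$. Otherwise the left-hand side is at most $C\chi^{7-a/4}$, and $a/4<7$. Absorbing half of the weighted integral and using Lemma~\ref{lem:loc}, we arrive at
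\[
\iint_{Q_1}|x|^{-a-4}u_t^2\le C .
\]
Applied to $u_R$, this reads
\[
\iint_{Q_R}|x|^{-a-4}u_t^2\le CR^{39-12-(a+4)}=CR^{-0.2}.
\]
Letting $R\to\infty$ shows that $u_t\equiv0$.

\emph{Step 2. Steady solutions vanish.}
Now $\Delta^2u+u^3=0$, and Lemma~\ref{lem:loc} bounds $u$ in $W^{2,2}(B_2)\cap L^4(B_2)$. The function $f=\zeta u$ satisfies $\Delta^2f=-\zeta u^3+[\Delta^2,\zeta]u$. Apply Lemma~\ref{lem:weight}(b) to $f$. The terms that contain derivatives of $\zeta$ are bounded by a constant, after one integration by parts in the commutator term. Since $\operatorname{div}(|x|^{-29}x)=6|x|^{-29}$, we obtain
\[
0\le\tfrac14\int|x|^{-29}\zeta^2\,x\cdot\nabla(u^4)+C\le-\tfrac32\int|x|^{-29}\zeta^2u^4+C' .
\]
Thus $\int_{B_1}|x|^{-29}u^4\le C$. Applied to $u_R$, this reads $\int_{B_R}|x|^{-29}u^4\le CR^{-2}$. Hence $u\equiv0$.
\end{pfof}

\begin{rmk}
In dimension $d$, Step~1 needs the weight $|x|^{-a}$ with $a=d-4-2\nu>d-12$, that is, $\nu<4$. For $d=36$, $\nu=4$ and $\mu=0$, the real part of the corresponding symbol is $\tau^4-284\tau^2+20160$. Its minimum is $-4$, and it decreases as $\nu$ decreases from $4$ to $0$. So $35$ is the limit of this argument. We do not know whether Theorems~\ref{thm:liou} and~\ref{thm:global} hold for $d\ge36$. If Theorem~\ref{thm:liou} holds in some higher dimension, then so do Theorems~\ref{thm:global}, \ref{thm:main} and~\ref{thm:attr}, with the same proofs.
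\end{rmk}

\end{document}
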